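\documentclass[a4paper,10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\title{Travelling pulses for every ordering of scales in a Klausmeier-type vegetation-autotoxicity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Autotoxicity can set a patch of dryland vegetation in motion on flat terrain. For a Klausmeier-type model with carrying capacity, Carter, Doelman, Iuorio and Veerman constructed such travelling pulses in the two iterated limits of two small parameters: $\eps$, which measures plant dispersal, and $\delta$, the spatial decay rate of the toxin. We remove the ordering of these parameters. For small $\eps$ and $\delta$ we give an existence criterion for each limiting ratio $\delta/\eps\in[0,\infty]$. It covers the transitional regime and pulses that jump at a fold, and apart from borderline cases it is also necessary for pulses of this shape. Under explicit inequalities on the remaining parameters, $\delta$ need not be small: a single bound on $\eps$ gives travelling pulses for all $\delta>0$, and they exist for every toxin time scale above an explicit constant. We also determine the exact mortality threshold for the existence of travelling pulses of any shape.
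\end{abstract}

\section{Introduction}

Vegetation in dry regions tends to gather in patches, and models of Klausmeier type \cite{K} explain this by the competition of plants for water. Decomposing litter provides a second negative feedback, known as \emph{autotoxicity}. The toxin stays where it was produced, so a patch can escape it by moving, as the simulations in \cite{M} show. Travelling pulses were first constructed for that model in \cite{IV}. Following \cite{BCD}, Carter, Doelman, Iuorio and Veerman \cite{CDIV} added a carrying capacity $1/k$ and studied the system
\begin{subequations}\label{eq:pde}
\begin{align}
U_t&=U_{xx}+\mathcal A(1-U)-UV^2,\\
V_t&=k\eps^2V_{xx}+UV^2(1-kV)-\mathcal BV-\mathcal HVS,\\
\cD S_t&=-S+\mathcal BV+\mathcal HVS
\end{align}
\end{subequations}
for water $U$, biomass $V$ and toxin $S$. All parameters are positive, and $\mathcal A,\mathcal B,\mathcal H,k$ are fixed. We put
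\[
a=k^2\mathcal A,\quad b=k\mathcal B,\quad \gamma=\mathcal H/k,\qquad u=U,\quad v=kV,\quad m=k(\mathcal B+\mathcal HS),\qquad h(v)=v(1-v).
\]
Thus $m$ is the total mortality. A wave of speed $\eps c$, written in the coordinate $\xi=(\eps ct-x)/(k\eps)$, satisfies
\begin{subequations}\label{eq:tw}
\begin{align}
u''-k\eps^2cu'&=\eps^2\left[uv^2-a(1-u)\right],\label{eq:u}\\
v''-cv'&=v\left[m-uh(v)\right],\label{eq:v}\\
m'&=\delta\left[b-m+\gamma mv\right],\qquad \delta:=\frac{k}{c\cD}.\label{eq:m}
\end{align}
\end{subequations}
Our $\eps$, $\delta$ and $c$ differ from those of \cite{CDIV} by fixed powers of $k$. A \emph{pulse} is a solution of \eqref{eq:tw} with $v>0$ that tends to the bare soil state $(u,v,m)=(1,0,b)$ as $\xi\to\pm\infty$. If $c,\delta>0$, it is a travelling pulse of \eqref{eq:pde} with $\cD=k/(c\delta)$. Five regimes are distinguished in \cite{CDIV}:
\[
\text{(i) }\eps\ll\delta\ll1,\quad \text{(ii) }\delta\ll\eps\ll1,\quad \text{(iii) }\eps\ll1\ll\delta,\quad \text{(iv) }\eps\sim\delta\ll1,\quad \text{(v) }\eps\ll\delta\sim1 .
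\]
Theorems 2.3, 2.4 and 3.1 of that paper (we use the numbering of the arXiv version) construct pulses by geometric singular perturbation theory. They treat case (i) for $\eps<\eps_0(\delta)$ and case (ii) for $\delta<\delta_0(\eps)$, with no control of the functions $\eps_0$ and $\delta_0$. Case (iv) is explored numerically, case (v) is left open because its fast system is three-dimensional, and jumps at the fold of the critical manifold are excluded. Subsequent constructions concern related models with sloped terrain \cite{GIV}, inertia \cite{Con} or cross-diffusion \cite{ISV}. We know of no later existence result for \eqref{eq:pde}.

Our aim is to obtain pulses without ordering the scales. There are three results.
\begin{itemize}
\item Theorem \ref{thm:slow} treats cases (i), (ii) and (iv) together. For each $\kappa\in[0,\infty]$ it gives a criterion $(\mathrm M_\kappa)$ under which pulses exist for all small $\eps,\delta$ with $\delta/\eps$ near $\kappa$, fold jumps included. The non-strict form of the criterion is necessary for pulses of the shape considered in \cite{CDIV}.
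\item Theorem \ref{thm:all} treats all five cases, under the explicit condition \eqref{eq:W}. There is one $\eps_0$ such that travelling pulses exist for all $\eps<\eps_0$ and \emph{all} $\delta>0$. For small $\eps$ they exist for every $\cD$ above an explicit constant $\cD_c$.
\item Theorem \ref{thm:threshold} shows, for arbitrary $\mathcal A$ and $\mathcal H$, that travelling pulses of some shape exist for all small $\eps$ and large $\cD$ if and only if $k\mathcal B<2/9$.
\end{itemize}

The singular orbits in cases (i) and (ii) are those found in \cite{CDIV}, but our persistence argument is different. We pin the two interfaces and match derivatives there, as in \cite{F}, and we find the profile and its speed together by a topological argument, in the tradition of \cite{BNS}. The estimates are uniform in $\delta/\eps$ because the slow problem is cooperative and sublinear in $(u,m)$, so that Krasnosel'skii's scaling argument \cite{Kr} applies. Section \ref{sec:slow} develops the method for small $\delta$, Section \ref{sec:fast} extends it to all $\delta$, and Section \ref{sec:narrow} concerns the threshold $2/9$. Section \ref{sec:disc} lists what remains open.

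Many proofs argue along sequences of parameters. We suppress the index and pass to subsequences without comment.

\section{Cases (i), (ii) and (iv): slow $m$}\label{sec:slow}

In this section $b<2/9$, $\kappa=\delta/\eps$ and $y=\eps\xi$. Define
\[
v_+(r)=\tfrac12\Big(1+\sqrt{(1-4r)^+}\Big),\qquad C(u,m)=\sqrt{u/2}\,\big(3v_+(m/u)-2\big).
\]
For $m/u<1/4$, the vegetated branch of the critical manifold is $v=v_+(m/u)$, and $C$ is the speed at which it invades bare soil. The branch folds at $m/u=1/4$. The speed $C$ has the sign of $u-9m/2$, and $|C|<1$ for $u\le1$.

We replace the bracket in \eqref{eq:m} by
\[
g(m,v)=b-m+\gamma v\min\{m,1\}.
\]
All pulses constructed below have $m<1$, so this does not affect them. For $|c|\le2$ and a given decaying $v$ with values in $[0,1]$, equations \eqref{eq:u} and \eqref{eq:m} have unique bounded solutions, and
\begin{equation}\label{eq:bounds}
\frac a{a+1}\le u\le1,\qquad b\le m\le b+\gamma,\qquad |u_y|\le\sqrt a\,(1-u)+\cO(\eps).
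\end{equation}
The last bound holds because $1-u$ is the convolution of $uv^2\ge0$ with an exponential Green's function.

\subsection{Slow dynamics}

Let $L\ge0$ and let $\chi$ be the indicator function of $[0,L]$. A patch of length $L$ is described by the positive bounded solution of the reduced problem
\begin{equation}\label{eq:red}
-u_{yy}+(a+\chi v_+^2)u=a,\qquad m_y=\kappa\,g(m,\chi v_+),\qquad v_+=v_+(m/u),\quad y\in\mathbb R .
\end{equation}
Contrary to what is suggested in \cite[Remark 4.1]{CDIV}, these equations are coupled, through $v_+$. A solution exists by Schauder's theorem, applied to the function $v_+\in C([0,L],[0,1])$. It satisfies \eqref{eq:bounds} with $\eps=0$, as well as $m(0)=b$, $u_y(0)=-\sqrt a(1-u(0))$ and $u_y(L)=\sqrt a(1-u(L))$. The next lemma shows that it is unique. We may therefore define
\[
F_\kappa(L)=C(u(0),b)+C(u(L),m(L)),\qquad r_\kappa(L)=\frac{m(L)}{u(L)},\qquad \bar r_\kappa(L)=\max_{[0,L]}\frac mu .
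\]
Here $F_\kappa$ is the speed of the front minus the speed of the back, and $F_\kappa(0)>0$. We write $|e|_T=\sup_yT^{-1}\int_y^{y+T}|e|$.

\begin{lem}\label{lem:red}
Let $(u,m)$ solve \eqref{eq:red}.
\begin{enumerate}
\item[(a)] Suppose that $(u_1,m_1)$ obeys the first two bounds in \eqref{eq:bounds} and solves \eqref{eq:red} with $e_1$ and $\kappa e_2$ added to the two right-hand sides. Then
\[
\|u_1-u\|_\infty+\|m_1-m\|_\infty\le M\big(|e_1|_1+|e_2|_{1/\kappa}\big)^{1/2},
\]
where $M$ depends only on $a,b,\gamma$.
\item[(b)] For fixed $y\ge0$, the ratio $m(y)/u(y)$ is a nondecreasing function of $L\ge y$.
\item[(c)] If $\bar r_\kappa(L)\le1/4$ and $F_\kappa(L)\ge0$, then $C(u(0),b)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $E=|e_1|_1+|e_2|_{1/\kappa}$ is small. The bounded solutions of $-\phi_{yy}+a\phi=e_1$ and $\phi_y=\kappa(e_2-\phi)$ are $\cO(E)$; subtract them from $u_1$ and $m_1$. Since $v_+$ is $\frac12$-H\"older, the new pair solves \eqref{eq:red} with errors that are pointwise $\cO(\sqrt E)$ and vanish outside $[0,L]$.

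Suppose that $\Lambda=\sup\max\{u_1/u,m_1/m\}>1$. The supremum is attained at some $y_0$, since both ratios tend to $1$ at infinity. If $u_1=\Lambda u$ at $y_0$, then $v_+(m_1/u_1)\ge v_+(m/u)$ there. Hence $z=\Lambda u-u_1\ge0$ satisfies
\[
-z_{yy}\ge a(\Lambda-1)-\cO(\sqrt E)-o(1)\qquad\text{as }y\to y_0 .
\]
If $m_1=\Lambda m$ at $y_0$, then $v_+(m_1/u_1)\le v_+(m/u)$ there, and $z=\Lambda m-m_1\ge0$ satisfies $z_y/\kappa\ge b(\Lambda-1)-\cO(\sqrt E)-o(1)$. As $z(y_0)=0$, both cases give $\Lambda-1=\cO(\sqrt E)$. Now exchange the two pairs.

(b) Let $(u_1,m_1)$ be the solution for a length $L_1>L$. Apply the preceding argument with $E=0$, taking $u_1/u$ on $\mathbb R$ and $m_1/m$ on $(-\infty,L]$. The additional uptake of water on $[L,L_1]$ has the favourable sign, so $u_1\le u$ and $m_1\le m$ on $(-\infty,L]$.

Next fix $y\le L$, and let $\Lambda\geq1$ be the supremum of $\max\{u/u_1,m/m_1\}$ over $(-\infty,y]$. If $\Lambda>1$, the same argument shows that it can be attained only by $u/u_1$, and only at $y$. Thus $u/u_1\ge m/m_1$ at $y$. This also holds if $\Lambda=1$.

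(c) Let $L>0$. The function $\Phi(u,m)=\int_{9m/2}^u s\,v_+(m/s)^2\,ds$ has the sign of $C(u,m)$. For $m/u\le1/4$,
\[
\Phi_m=-m\,\omega(v_+),\qquad \omega(v)=9+\int_{2/3}^v\frac{2\,ds}{s(1-s)^2},
\]
and $\omega$ is increasing with $\omega(\frac12)\ge9-\frac{27}6>0$. The quantity $\frac12u_y^2-\frac a2(1-u)^2$ vanishes at $0$ and $L$ and has derivative $\Phi_uu_y$. Therefore
\[
\Phi|_{y=0}-\Phi|_{y=L}=\int_0^Lm\,\omega(v_+)\,m_y\,dy .
\]
Now $m_y$ has the sign of $v_+-v_0(m)$, where $v_0(m)=(1-b/m)/\gamma$. Let $\hat v_0$ be the point of $[\frac12,v_+(b)]$ closest to $v_0$. Then $\omega(v_+)m_y\ge\omega(\hat v_0(m))m_y$, so the integral is at least $\int_b^{m(L)}m\,\omega(\hat v_0(m))\,dm>0$. Hence $C(u(0),b)\le0$ would imply $C(u(L),m(L))<0$, and so $F_\kappa(L)<0$.
\end{proof}

By (a), the solution is continuous in $L$, and it is continuous in $\kappa\in(0,\infty)$ uniformly in $L$.

The limits $\kappa\to0$ and $\kappa\to\infty$ lead to scalar problems
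\begin{equation}\label{eq:scalar}
u_{yy}=\chi N(u)-a(1-u),
\end{equation}
where $N(u)/u$ is positive and nondecreasing. By the maximum principle the bounded solution is unique, also when $[0,L]$ is replaced by a half-line or by $\mathbb R$. For finite $L$ it is even about $L/2$. As $L$ grows, its minimum $u_{\min}$ decreases from $1$ to the zero of $N(u)-a(1-u)$, and $a(1-u_{\min})^2=2\int_{u_{\min}}^{u(0)}N$. For $u_-\le u_+\le1$ put
\[
Q[N;u_-,u_+]=\max_{u_-\le s\le u_+}q(s),\qquad q(s)=2\int_s^{u_+}N(u)\,du-a(1-s)^2 .
\]
If $u_{\min}\ge u_-$ and $u(0)\le u_+$, then $Q\ge0$. Conversely, if $Q>0$, then since $q(u_+)\le0$ there is an $s\in(u_-,u_+)$ with $q(s)>0>q'(s)$, that is,
\begin{equation}\label{eq:s}
q(s)>0,\qquad N(s)>a(1-s).
\end{equation}
The solution with $u_{\min}=s$ then has $u(0)<u_+$.

For large $\kappa$ we use the following notation. The function $g(m,v_+(m/u))/m$ is strictly decreasing in $m$. Let $m_2(u)$ be its zero, and let $v_2(u)=v_+(m_2(u)/u)$. The ratio $m_2(u)/u$ is strictly decreasing. For $u\le1$ it is at most $1/4$ exactly when
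\[
u\ge u_F:=\frac{4b}{(1-\gamma/2)^+},
\]
and then $v_2$ is the root of $uh(v)(1-\gamma v)=b$ in $[\frac12,1)$.

For small $\kappa$, freeze $m$ and take $N(u)=uv_+(m/u)^2$. Let $u^\flat(m)$ be the constant solution of \eqref{eq:scalar} for $\chi\equiv1$, and let $u^\sharp(m)>u^\flat(m)$ be the value of the half-line solution at the endpoint. Put $c^\sharp(m)=C(u^\sharp(m),m)$. If $\Lambda>1$, the solution for $m$ is a subsolution for $\Lambda m$, and $\Lambda$ times it is a strict supersolution. Hence $u^\sharp$ is nondecreasing, while $m/u^\flat$ and $m/u^\sharp$ are strictly increasing. In particular, $c^\sharp$ is strictly decreasing from any point at which it is nonpositive. Also, $m/u^\flat(m)=1/4$ at $m=a/(1+4a)$.

\begin{lem}\label{lem:limits}
Solutions of \eqref{eq:red} behave as follows on $[0,L]$.
\begin{enumerate}
\item[(a)] If $\kappa\to\infty$ and $\kappa L$ is bounded, then $u\to1$, and $m$ is uniformly close to the solution of $m_y=\kappa g(m,v_+(m))$, $m(0)=b$.
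\item[(b)] If $\kappa\to\infty$ and $\kappa L\to\infty$, then $m\le m_2(u)+o(1)$, and $m-m_2(u)\to0$ where $\kappa y\to\infty$. Moreover, $u$ is uniformly close to the solution of \eqref{eq:scalar} with $N=uv_2(u)^2$.
\item[(c)] If $\kappa\to0$ and $L$ is bounded, then $m\to b$, and $u$ is uniformly close to the solution of \eqref{eq:scalar} with $N=uv_+(b/u)^2$.
\item[(d)] If $\kappa\to0$ and $L\to\infty$, then $u\ge u^\flat(m)-o(1)$. Far from both ends $u-u^\flat(m)\to0$, and at the ends $u-u^\sharp(m)\to0$. Moreover, $m$ is uniformly close to the solution of
\begin{equation}\label{eq:superslow}
m_y=\kappa\,g\big(m,v_+(m/u^\flat(m))\big),\qquad m(0)=b .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $\kappa\to\infty$, then by \eqref{eq:bounds} $u$ is asymptotically constant on intervals of length $\cO(1/\kappa)$. For constant $u$, the equation for $\log m$ contracts at a rate of at least $\kappa b/(b+\gamma)$. This gives (a) and the claims about $m$ in (b). Then $u$ solves \eqref{eq:scalar} with an error that is small in $|\cdot|_1$, and the claim about $u$ follows as in Lemma \ref{lem:red}(a).

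If $\kappa\to0$, then $m$ is asymptotically constant on bounded intervals. So every local limit of $u$ is the unique solution of \eqref{eq:scalar} for an interval, a half-line or the line. This gives (c) and the claims about $u$ in (d). Finally, $m$ solves \eqref{eq:superslow} with an error $\kappa e_2$, where $|e_2|_{1/\kappa}\to0$, and this equation contracts $\log m$ at the same rate.
\end{proof}

\subsection{Fast dynamics}\label{sec:layers}

Fix $\frac13<\theta_0<\theta<\frac12$ and $\underline u\in[0,1)$. Then fix a small $\beta\in(0,\frac18)$, and finally $K$ with $K\beta>1$ and $K(\theta-\theta_0)>b+\gamma$. The smallness conditions imposed on $\beta$ below do not involve $K$. Put
\[
\hat u=\max\{u,\underline u\},\qquad f=v(\hat uh(v)-m).
\]
We take $\underline u=0$ except in Section \ref{sec:fast}. We place the front at $\xi=0$ and the back at $\xi=\ell$. To treat them together, set $(t,\sigma)=(\xi,c)$ at the front and $(t,\sigma)=(\ell-\xi,-c)$ at the back. From now on $t$ denotes this coordinate, and a dot denotes $d/dt$.

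A \emph{trial profile} consists of numbers $c\in[-2,2]$, $\ell>0$, $\delta>0$, a continuous function $v$, and the corresponding bounded solutions $u,m$ of \eqref{eq:u}, \eqref{eq:m}. On the \emph{core} $(0,\ell)$ we require
\begin{equation}\label{eq:core}
v''-cv'+\max\{f,K(\theta_0-v)\}=0,\qquad \theta_0\le v\le1,\qquad v(0)=v(\ell)=\theta .
\end{equation}
On each \emph{tail} $t<0$ we require that $w=\dot v/v$ be bounded and satisfy
\begin{equation}\label{eq:tail}
\dot w=-w^2+\sigma w+m-\hat uh(v)+P,\qquad P=K(2\beta-w)^+,\qquad w\ge\beta .
\end{equation}
Thus $\ddot v-\sigma\dot v+f=Pv$ and $v\le\theta e^{\beta t}$ on the tails. Let $J_0$ and $J_1$ be the jumps $\dot v(0^+)-\dot v(0^-)$ at the front and the back. By the choice of $K$, a trial profile is a pulse if $J_0=J_1=0$, $P\equiv0$ and $v\ge\theta$ on the core.

For given $u$, $m$ and decaying $v$, the interval $[\beta,3+\gamma]$ is forward invariant for \eqref{eq:tail}, so a bounded solution exists. A solution $w_1$ lies below every bounded supersolution $w_2\ge\beta$. Otherwise $w_1>w_2$ near $-\infty$, where $m-\hat uh(v)>0$ and hence $\frac d{dt}\log\frac{w_1}{w_2}\le-\beta\log\frac{w_1}{w_2}$; this contradicts boundedness. So $w$ is unique and depends continuously on the data. We also note that, for $0<q_0\le1$,
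\begin{equation}\label{eq:wlow}
m-\hat uh(v)\ge q_0\ \text{ on }(-\infty,t]\quad\Longrightarrow\quad w(t)\ge q_0/3 .
\end{equation}

\begin{lem}\label{lem:fix}
Let $0<\ell_-<\ell_+$, $0<\delta_-\le\delta_+$ and $\eps,\cD>0$. There is a trial profile with $(c,\ell,\delta)\in[-2,2]\times[\ell_-,\ell_+]\times[\delta_-,\delta_+]$ that is \emph{balanced} in the following sense. In each of the pairs
\[
(c,J_0),\qquad(\ell,J_1),\qquad(\delta,\,k/\cD-c\delta),
\]
the second entry is positive only if the first is at its upper endpoint, and negative only if the first is at its lower endpoint.
\end{lem}

\begin{proof}
Consider the following data: a point $(c,\ell,\delta)$ of the box, two continuous tails with $0\le v\le\theta e^{\beta t}$, and a continuous core, rescaled to $[0,1]$, with values in $[\theta_0,1]$. These form a closed convex set in the supremum norm. Given such data, compute $u$ and $m$. Solve \eqref{eq:tail} for $w$, and take $\theta\exp\int_0^tw$ as the new tails. Take as the new core the solution of
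\[
-z''+cz'+K'z=K'v+\max\{f,K(\theta_0-v)\},\qquad z(0)=z(\ell)=\theta,
\]
where $K'$ is so large that the right-hand side increases with $v$. That side then lies in $[K'\theta_0,K']$, so $\theta_0\le z\le1$. Finally, add $(J_0,J_1,k/\cD-c\delta)$ to $(c,\ell,\delta)$, using the jumps of the new profile, and project onto the box. This map is continuous and compact. By Schauder's theorem it has a fixed point, which is a balanced trial profile.
\end{proof}

To prescribe $\delta$, we take $\delta_-=\delta_+$.

Consider trial profiles with $\eps\to0$, $\ell\to\infty$ and $m'$ bounded. Their translates converge locally, and $u$ becomes constant in the limit. We call the limit a \emph{layer} if it is centred at the front or the back. We call it a \emph{bulk limit} if it is centred at points of the core whose distance to both ends diverges. Where $v\le b/2$ on a tail, \eqref{eq:wlow} gives $w\ge b/6>2\beta$. Hence
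\begin{equation}\label{eq:transfer}
\text{if $w\ge3\beta$ in a layer, then eventually $P\equiv0$ on that tail.}
\end{equation}
The next lemma takes the place of a Melnikov computation. It does not require $m$ to be constant.

\begin{lem}\label{lem:layer}
Consider a layer with jump $J$, in which $b\le m_-\le m(t)\le m_+<\hat uh(\theta_0)$. Then
\[
J\ge0\ \Longrightarrow\ \sigma\le C(\hat u,m_-),\qquad\qquad J\le0\ \Longrightarrow\ \sigma\ge C(\hat u,m_+).
\]
Moreover, $v$ exceeds $\frac12$ for some $t>0$, and $\dot v(0^+)>3\beta$. In any layer with constant $m$, whatever its value, $w$ is nonincreasing on the tail.
\end{lem}

\begin{proof}
For $\theta_0\le v\le\frac12$, $f$ has a positive lower bound. So $\ddot v-\sigma\dot v+f=0$ for $t>0$. Also, $\dot v>0$ wherever $v\le\frac12$, since otherwise $v$ would go on to fall below $\theta_0$. On $[\theta,\frac12]$ we have $f\ge f_0:=4b\theta(h(\theta)-h(\theta_0))$, and so $v$ passes $\frac12$. If $\dot v(0^+)\le f_0/4$, then $\ddot v\le-f_0/2$ until it does, whence $\dot v(0^+)^2\ge f_0(\frac12-\theta)$. In both cases $\dot v(0^+)>3\beta$ for small $\beta$.

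Let $\mu\in\{m_-,m_+\}$, $\lambda=\sqrt{\hat u/2}$ and $\rho=1-v_+(\mu/\hat u)\in(0,\theta_0)$. Put
\[
Y=\dot v-\lambda v(1-\rho-v),\qquad \psi(t)=\exp\Big(-2\lambda\int_0^t(v-\rho)\Big).
\]
The weight $\psi$ decays exponentially in both directions. We have $\hat uh(v)-\mu=2\lambda^2(v-\rho)(1-\rho-v)$ and $C(\hat u,\mu)=\lambda(1-3\rho)$. With $P=0$ for $t>0$, this gives
\[
\frac d{dt}(\psi Y)=\psi\big[(\sigma-C(\hat u,\mu))\dot v+(m-\mu+P)v\big]\qquad(t\neq0).
\]
So, for $-\infty\le t_0\le0$,
\[
-J-(\psi Y)(t_0^-)=(\sigma-C(\hat u,\mu))\int_{t_0}^\infty\psi\dot v+\int_{t_0}^\infty\psi\,(m-\mu+P)\,v .
\]
The first integral is positive, because $\dot v>0$ on the tail and $\int_0^\infty\psi\dot v=\int_0^\infty(-\dot\psi)(v-\theta)>0$. For the first implication take $\mu=m_-$ and $t_0=-\infty$. For the second take $\mu=m_+$ and $t_0=\sup\{t<0:w(t)\le2\beta\}$. Then $P=0$ beyond $t_0$, and $(\psi Y)(t_0^-)\le0$ provided that $2\beta\le\sqrt{2b}\,(1-2\theta)$.

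If $m$ is constant, then $m-\hat uh(v)$ decreases along the tail. The translates $w(\cdot-s)$, $s>0$, are then supersolutions of \eqref{eq:tail}, which proves the last claim.
\end{proof}

When $c\to0$, the sign of $c$ is not visible in the limit. We recover it by comparing the pulse with its mirror image. Write $\tilde z(\xi)=z(\ell-\xi)$.

\begin{lem}\label{lem:reflect}
Consider trial profiles that are pulses, with $\eps\to0$, $c\to0$ and $\eps\ell\to L\in(0,\infty)$, and with $u-\tilde u\to0$ and $v-\tilde v\to0$ uniformly. Suppose that $m=\mu(v)+\tau n$, where $\mu$ is a fixed smooth nondecreasing function with $\mu(0)=b$, $0<\tau\to0$, and $n$ is bounded. Suppose also that every bulk limit of $v$ is a constant $\ge1-\theta_0$, and that the front layer $v_f$ is an increasing heteroclinic orbit. Let $n-\tilde n$ tend to $\Delta_f(t)$ in this layer, and let $(v,n-\tilde n)$ tend to the constants $(v(y),\Delta(y))$ in the bulk at each $y\in(0,L)$. Then
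\begin{equation}\label{eq:chat}
2\lim\frac c\tau\,\int\dot v_f^2=\int\big(d(0)h(v_f)-\Delta_f\big)v_f\dot v_f,
\end{equation}
where $d$ is the bounded solution of
\begin{equation}\label{eq:d}
d_{yy}=(a+\chi v^2)d+\chi\,\frac{2uv\,(h(v)d-\Delta)}{u(2v-1)+\mu'(v)} .
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma=\|u-\tilde u\|_\infty+\|v-\tilde v\|_\infty+|c|+\tau$ and $(d_u,d_v,\hat c,\hat\tau)=(u-\tilde u,v-\tilde v,c,\tau)/\Sigma$. Put $\phi=v(uh(v)-\mu(v))$. Subtracting the reflected equations gives, with uniform errors,
\begin{align*}
d_v''+\phi_vd_v+vh(v)d_u&=\hat c\,(v'+\tilde v')+\hat\tau\,(n-\tilde n)v+o(1),\\
(d_u)_{yy}&=(a+v^2)d_u+2uv\,d_v+o(1).
\end{align*}
Far out on the tails $\phi_v\to-b$, so $d_v\to0$ there. In the bulk $\phi_v$ is a negative constant, so $d_v\to(h(v)d_u-\hat\tau\Delta)/(u(2v-1)+\mu')$. Hence $d_u\to\hat\tau d$, by the maximum principle for \eqref{eq:d}. In the front layer, multiply the first equation by $\dot v_f$ and integrate. This shows that $2\hat c\int\dot v_f^2$ equals $\hat\tau$ times the right-hand side of \eqref{eq:chat}.

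It remains to exclude $\hat\tau\to0$. In that case $d_u\to0$ and $\hat c\to0$. In the front layer, $d_v$ is then a multiple of $\dot v_f$ with $d_v(0)=0$, so it vanishes. By oddness it vanishes in the back layer too. Thus all local limits of $d_v$ are zero, which contradicts the normalisation.
\end{proof}

\begin{lem}\label{lem:regular}
Consider trial profiles with $\eps,\delta\to0$, $\ell\to\infty$ and $\hat u=u$. Let $L=\eps\ell$.
\begin{enumerate}
\item[(a)] The pair $(u,m)$ is uniformly within $M\sqrt{1-2\theta_0}+o(1)$ of the solution of \eqref{eq:red}, with $M=M(a,b,\gamma)$. If
\begin{equation}\label{eq:regular}
\limsup\,\max_{[0,\ell]}\,m/u<h(\theta_0),
\end{equation}
then the distance is $o(1)$.
\item[(b)] If \eqref{eq:regular} holds and $J_0=J_1=0$, then the profiles are eventually pulses with $v>\theta$ on the core, $c-C(u(0),b)\to0$ and $F_\kappa(L)\to0$. If in addition $L$ is bounded, then eventually $c>0$.
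\end{enumerate}
\end{lem}

\begin{proof}
(a) In a bulk limit, the nonlinearity in \eqref{eq:core} is $\le0$ at $\inf v$ and $\ge0$ at $\sup v$. If $m/u<h(\theta_0)$, this forces $v\equiv v_+(m/u)$. Otherwise $v$ and $v_+$ both lie in $[\theta_0,1-\theta_0]$. The tails decay exponentially, and the averages in Lemma \ref{lem:red}(a) extend over $\xi$-intervals of the diverging lengths $1/\eps$ and $1/\delta$. That lemma gives both claims.

(b) By \eqref{eq:regular}, $v$ has no interior minimum with value $\le\theta$. Lemma \ref{lem:layer} gives $\sigma=C(u,m)$ and $w\ge w(0^-)>3\beta$ in both layers. With \eqref{eq:transfer}, this proves the first assertion.

Let $L$ be bounded. If $\kappa$ has a limit in $(0,\infty)$, then $\lim c>0$ by Lemma \ref{lem:red}(c). If $\kappa\to\infty$, Lemma \ref{lem:limits} leaves two possibilities. Either $c\to C(1,b)>0$, or $u(0)$ and $u(L)$ have a common limit $u$ with $C(u,b)+C(u,m_2(u))=0$. Since $m_2>b$, again $\lim c>0$.

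If $\kappa\to0$, Lemma \ref{lem:limits}(c) and $F_\kappa(L)\to0$ give $u(0),u(L)\to9b/2<1$. Hence $c\to0$ and $\lim L>0$, and both layers are the standing front from $0$ to $2/3$. Apply Lemma \ref{lem:reflect} with $\mu\equiv b$ and $\tau=\kappa$. Here $n\to\gamma b\int_0^y\chi v_+$, so $\Delta$ is increasing and $\Delta_f=\Delta(0)<0$. In the bulk $h(v)=b/u$, and therefore $\Delta(0)u/b$ is a strict subsolution of \eqref{eq:d}. This gives $\frac29d(0)>\Delta(0)$. Since $\int_0^{2/3}vh(v)\,dv=\frac29\int_0^{2/3}v\,dv$, formula \eqref{eq:chat} yields $\lim c/\kappa>0$.
\end{proof}

\subsection{Singular profiles}

A singular pulse is a solution of \eqref{eq:red} with $\bar r_\kappa(L)\le1/4$ whose back either has the speed of the front or sits at the fold. We now formulate when one exists.

Let $u_*$ be the least $u\in[u_F,1]$ with $v_+(b/u)+v_2(u)\ge4/3$, and let $u_*=\infty$ if there is none. Let $m_*$ be the smaller of $a/(1+4a)$ and the equilibrium of \eqref{eq:superslow}. Put
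\[
Q_\infty=Q\big[uv_2(u)^2;u_F,u_*\big]\quad(\text{if }u_*\le1),\qquad Q_0=Q\big[uv_+(b/u)^2;4b,\tfrac92b\big].
\]
The matching criteria are the following.
\begin{itemize}
\item[$(\mathrm M_\infty)$] Either $u_*=\infty$, or $Q_\infty>0$.
\item[$(\mathrm M_\kappa)$] (For $0<\kappa<\infty$.) For some $L$, either $\bar r_\kappa(L)<\frac14$ and $F_\kappa(L)<0$, or $m/u$ first reaches $\frac14$ at $y=L$ and has positive left derivative there.
\item[$(\mathrm M_0)$] Either $Q_0>0$, or $m_*>b$ and $0<c^\sharp(b)<-c^\sharp(m_*)$.
\end{itemize}
The \emph{non-strict forms} of $(\mathrm M_\infty)$ and $(\mathrm M_0)$ allow equality in each inequality. For $0<\kappa<\infty$, the non-strict form is
\[
\inf\big\{\min\{F_\kappa(L),\tfrac14-r_\kappa(L)\}:\ \bar r_\kappa(L)\le\tfrac14\big\}\le0 .
\]
Since $v_+(b/u_F)=\frac12(1+\sqrt{\gamma/2})$, we have $u_*=u_F$ if $u_F\le1$ and $\gamma\ge8/9$. Then $(\mathrm M_\infty)$ fails for every $a$. In all other cases the criteria hold simultaneously when $a$ is small.

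\begin{lem}\label{lem:arid}
Fix $b<2/9$ and $\gamma>0$. For each $R$, the criterion $(\mathrm M_\kappa)$ holds for all $\kappa\in[0,R]$ if $a$ is small enough. If $\gamma<8/9$ or $u_F>1$, it holds for all $\kappa\in[0,\infty]$ if $a$ is small enough.
\end{lem}

\begin{proof}
For $\kappa=0$ and $\kappa=\infty$ this follows from the definition of $Q$. Suppose that $(\mathrm M_\kappa)$ fails along a sequence with $a\to0$ and $0<\kappa<\infty$. While $\bar r_\kappa\le\frac14$, we have $u_{yy}\ge b-a$ and $|u_y|\le\sqrt a$ on $[0,L]$. So there is a first $L=\cO(\sqrt a)$ with $\bar r_\kappa(L)=\frac14$, and $u$ tends to a constant $\bar u$ on $[0,L]$.

Failure of the criterion implies that $F_\kappa(L)\ge0$, and that $(m/u)_y=0$ at the first point $y_0$ with $m/u=\frac14$. By Lemma \ref{lem:red}(c), $\bar u\ge9b/2$. Hence $m(y_0)\to\bar u/4\ge9b/8$, which forces $\kappa\to\infty$. This proves the first claim.

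Next, $\kappa g/m=u_y/u$ at $y_0$ gives $g(\bar u/4,\frac12)=0$, that is, $\bar u=u_F\le1$. On $[y_0,L]$, $m$ cannot fall below $\min\{m(y_0),m_2(\min u)\}$, which tends to $u_F/4$. So $r_\kappa(L)\to\frac14$ and $F_\kappa(L)\to\sqrt{u_F/2}\,\big(3v_+(b/u_F)-\frac52\big)$. This limit is negative if $\gamma<8/9$, a contradiction.
\end{proof}

For the persistence proof we need the criteria with uniform margins. Call $L_+$ an \emph{$\eta$-barrier} for $\kappa$ if one of the following holds.
\begin{itemize}
\item[(B1)] $\bar r_\kappa(L_+)\le\frac14-\eta$ and $F_\kappa(L_+)\le-\eta$.
\item[(B2)] $\bar r_\kappa(L_+)\ge\frac14+\eta$, and for each $L\le L_+$ the solution of \eqref{eq:red} satisfies $C(u(0),b)\ge\eta$ and
\[
\Gamma:=\kappa\frac{g(m,\frac12)}m-\sqrt a\,\frac{1-u}u\ge\eta(1+\kappa)\quad\text{at all points of $[0,L]$ with }\frac mu\ge\frac14-\eta .
\]
\end{itemize}
Both properties persist when $\eta$ is decreased.

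\begin{lem}\label{lem:barrier}
If $(\mathrm M_{\kappa_0})$ holds, where $\kappa_0\in[0,\infty]$, then there is an $\eta>0$ such that every $\kappa\in(0,\infty)$ near $\kappa_0$ has an $\eta$-barrier. The barriers are bounded, unless the second alternative of $(\mathrm M_0)$ is used.
\end{lem}

\begin{proof}
Let $0<\kappa_0<\infty$. By continuity it suffices to treat $\kappa=\kappa_0$. The first alternative gives (B1). Suppose that it fails and that the second holds at $L^*$. By Lemma \ref{lem:red}(b), $\bar r_\kappa<\frac14$ for $L<L^*$. So $F_\kappa\ge0$ on $[0,L^*]$, and $C(u(0),b)>0$ there by Lemma \ref{lem:red}(c). Among the pairs $y\le L\le L^*$, the fold is reached only at $y=L=L^*$, where $\Gamma=(\log(m/u))_y>0$. By compactness, the conditions on $C$ and $\Gamma$ in (B2) hold for some $L_+>L^*$ and small $\eta$. For the length $L_+$, we have $m/u\ge\frac14$ and $(\log(m/u))_y\ge\Gamma>0$ at $y=L^*$. So $\bar r_\kappa(L_+)>\frac14$.

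Let $\kappa_0=\infty$ and $u_*=\infty$. Take $L_+=T/\kappa$ and use Lemma \ref{lem:limits}(a). If $u_F>1$, then $g(\frac14,\frac12)>0$, and stopping $m$ just beyond $\frac14$ gives (B2). If $u_F\le1$, then $C(1,b)+C(1,m_2(1))<0$, and stopping $m$ just before $m_2(1)$ gives (B1).

If $Q_\infty>0$ or $Q_0>0$, take the length given by \eqref{eq:s}. It satisfies (B1) by Lemma \ref{lem:limits}(b) or (c). In the second alternative of $(\mathrm M_0)$, take $L_+=T/\kappa$, with $T$ chosen to stop \eqref{eq:superslow} just before $m_*$. It satisfies (B1) by Lemma \ref{lem:limits}(d).
\end{proof}

\subsection{Existence theorem}

We call a pulse an \emph{$\eta$-stripe} if, after a translation, there is an $\ell\ge1/\eta$ such that $v$ is monotone on $(-\infty,0]$ and on $[\ell,\infty)$, and
\[
v(0)=v(\ell)\le\tfrac12,\qquad v\ge\tfrac12-\eta\ \text{ on }[0,\ell],\qquad(\eps+\delta)\int_{\mathbb R\setminus[0,\ell]}v\,d\xi\le\eta .
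\]
The pulses of \cite{CDIV} have this shape, with $\eta\to0$ in the singular limit.

\begin{thm}[Pulses for every ratio of the small parameters]\label{thm:slow}
Let $b<2/9$.
\begin{enumerate}
\item[(a)] Suppose that $(\mathrm M_\kappa)$ holds for all $\kappa$ in a compact set $\mathcal K\subset[0,\infty]$. Then $\mathcal K$ has a neighbourhood $\mathcal N$ in $[0,\infty]$ with the following property. For each $\eta>0$ there is an $\eps_0>0$ such that \eqref{eq:tw} has an $\eta$-stripe with $c>0$ whenever $0<\eps,\delta<\eps_0$ and $\delta/\eps\in\mathcal N$.

In particular, if $\gamma<8/9$ or $u_F>1$, and $a$ is small, this holds on the whole square $0<\eps,\delta<\eps_0$.
\item[(b)] Conversely, consider $\eta$-stripes with $c\ge0$, with $\eta,\eps,\delta\to0$ and $\delta/\eps\to\kappa_0\in[0,\infty]$. Then $(u,m)$ is uniformly within $o(1)$ of the solution of \eqref{eq:red} with $L=\eps\ell$, and $c-C(u(0),b)\to0$. Moreover, the non-strict form of $(\mathrm M_{\kappa_0})$ holds.
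\end{enumerate}
\end{thm}

\begin{proof}
(a) By compactness it suffices to treat a neighbourhood of one $\kappa_0$. Take $\eta$ small and the barriers of Lemma \ref{lem:barrier}. Choose $\theta_0$ so close to $\frac12$ that $1-2\theta_0<\eta^2/16$. We also require that the error in Lemma \ref{lem:regular}(a), and a change of $\frac12-\theta_0$ in the second argument of $g$, together alter $m/u$, $C$ and $\Gamma/(1+\kappa)$ by less than $\eta/4$.

Take a balanced profile with prescribed $\delta$ and with
\[
\ell_-=(\eps+\delta)^{-1/2},\qquad \ell_+=L_+/\eps .
\]
If $(1+\kappa)L$ is small, the reduced solution is close to $(1,b)$, and $L$ is not a barrier. So $(\eps+\delta)\ell_+$ is bounded below, and $\ell_-<\ell_+$. It suffices to show that, along any sequence $\eps,\delta\to0$, these profiles are eventually pulses with $c>0$ and with $v>\theta$ on the core. They are then $\eta$-stripes by construction.

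\emph{The front.} Under (B1) or (B2), $b/u<h(\theta_0)$ in the front layer, so Lemma \ref{lem:layer} applies. Since $|C|<1$, it excludes both $c=2$, $J_0>0$ and $c=-2$, $J_0<0$. Hence $J_0=0$, $c-C(u(0),b)\to0$, and $P\equiv0$ on the front tail. If $J_1<0$, then $\ell=\ell_-$, so $(u,m)\to(1,b)$ uniformly. The back layer would then give $-c\ge C(1,b)=c>0$ in the limit. Thus $J_1\ge0$.

\emph{The back under \textup{(B1)}.} By Lemmas \ref{lem:red}(b) and \ref{lem:regular}(a), condition \eqref{eq:regular} holds. From $J_1\ge0$ and Lemma \ref{lem:layer} we get $F_\kappa(\eps\ell)\ge-o(1)$. So $\ell<\ell_+$ and $J_1=0$, and Lemma \ref{lem:regular}(b) applies. It leaves the sign of $c$ open only in the second alternative of $(\mathrm M_0)$. There, the reduced $u$ is a supersolution of the half-line problem with $m=b$, so $\lim c\ge c^\sharp(b)>0$.

\emph{The back under \textup{(B2)}.} Now $c\ge\eta/2$, so that $h'\le c^2/4$ on $[\theta_0,1]$. By \eqref{eq:bounds} and the bound on $\Gamma$,
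\begin{equation}\label{eq:mono}
(m/u)'>0\quad\text{at every point of the core with }m/u\ge h(\theta_0).
\end{equation}
Suppose that $v$ attains its minimum $\vartheta$ over $[0,\ell]$ at an interior point $\xi_0$. Then $m/u\ge h(\vartheta)$ at $\xi_0$, and by \eqref{eq:mono} on all of $[\xi_0,\ell]$. On this interval the nonlinearity in \eqref{eq:core} is at most $\frac{c^2}4(v-\vartheta)$. So $(v-\vartheta)e^{-c\xi/2}$ is convex there, and $v'(\ell^-)\ge0$. This contradicts $J_1\ge0$. Therefore $v>\theta$ on the core.

Bulk limits are now bounded solutions of \eqref{eq:v} with $v\ge\theta$, and these exist only if $m/u\le\frac14$. It follows that $\bar r_\kappa(\eps\ell)<\frac14+\eta$. So $\ell<\ell_+$ and $J_1=0$.

It remains to show that $w\ge3\beta$ in the back layer. Let $\theta_1=\frac12(\theta+\frac12)$. If $m/u\ge h(\theta_1)$ at $\ell$, this follows for small $\beta$ from \eqref{eq:wlow}, with $q_0=\frac a{a+1}(h(\theta_1)-h(\theta))$. Otherwise $m/u\le h(\theta_1)$ on the whole core, by \eqref{eq:mono}. Let $\xi_1$ be the last point with $v=\theta_1$; it exists because the front layer exceeds $\frac12$. On $[\xi_1,\ell]$ we have $f\ge-\frac{c^2}4(\theta_1-v)$, so $(\theta_1-v)e^{-c\xi/2}$ is convex. This gives $|v'(\ell)|\ge\eta(\theta_1-\theta)/4$. Since $w$ is nonincreasing in the layer, $w\ge3\beta$ for small $\beta$, and \eqref{eq:transfer} completes the argument.

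The last statement of (a) follows from Lemma \ref{lem:arid}.

(b) We have $v<1$ by the maximum principle. Also $c\le1$: the function $w=v'/v$ starts above $c$ at $-\infty$ and satisfies $w'\ge-w^2+cw-\frac14$, so for $c>1$ it would stay above $\frac12$.

Both $\log u$ and $\log m$ vary slowly. Bulk limits take values in $[\frac12,1]$, which is impossible where $m/u>\frac14$ and forces $v\equiv v_+(m/u)$ elsewhere. Together with the bound on the tails, this shows that $m<1$ and that Lemma \ref{lem:red}(a) applies with vanishing errors. We obtain the stated approximation, and $\limsup\bar r_\kappa(L)\le\frac14$.

At either end, take the limit centred at the point of the tail where $v=b/2$. By the bound on the tails, $u$ and $m$ have the same limits there as at the end itself. Along any connecting orbit, $\sigma\int\dot v^2=\int f\,dv$. If $m/u=\frac14$, then $f\le0$, and a bounded orbit leaving $0$ requires $\sigma<0$. So this does not occur at the front. If $m/u<\frac14$, the orbit from $0$ tends to $v_+$ or to $1-v_+$. The second possibility requires $\sigma<0$. But then the limit centred at the end connects $1-v_+$ to $v_+$, which requires $\sigma>0$. So the orbit connects $0$ to $v_+$, and $\sigma=C(u,m)$ by the uniqueness of the bistable wave speed. We conclude that $c-C(u(0),b)\to0$, and that
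\[
F_\kappa(L)\to0\qquad\text{or}\qquad r_\kappa(L)\to\tfrac14 .
\]

For $0<\kappa_0<\infty$ this gives the non-strict criterion, by the uniform continuity in $\kappa$ and the monotonicity of $\bar r_\kappa$. For $\kappa_0\in\{0,\infty\}$ we go through the cases of Lemma \ref{lem:limits}.
\begin{itemize}
\item In case (a), $u_*<1$ would keep $F_\kappa$ and $\frac14-r_\kappa$ away from zero. So $u_*=\infty$, or $u_*=1$ and then $Q_\infty\ge0$.
\item In case (b), the limit has $u_{\min}\ge u_F$ and $u(0)\le u_*$. So $u_*=\infty$ or $Q_\infty\ge0$.
\item In case (c), the limit has $u_{\min}\ge4b$ and $u(0)\le9b/2$. So $Q_0\ge0$.
\item In case (d), $m(L)$ has a limit $m\in[b,m_*]$, and $r_\kappa\to m/u^\sharp(m)<\frac14$. So $0\le c^\sharp(b)=-c^\sharp(m)\le-c^\sharp(m_*)$.\qedhere
\end{itemize}
\end{proof}

\begin{rmk}
The pulses without superslow plateau in \cite[Theorem 2.3]{CDIV} correspond to $u_*=\infty$, with the additional restriction $4b>5/9$ that avoids the fold. The hypotheses of \cite[Theorem 3.1]{CDIV} state that $c^\sharp(b)=-c^\sharp(m)>0$ for some $m\in(b,m_*)$, which implies $(\mathrm M_0)$.

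The pulses with plateau in \cite[Theorem 2.4]{CDIV} correspond to $u_F<u_*<1$. That theorem is stated without a condition on $\mathcal A$, although the discussion before it notes that large $\mathcal A$ restricts the admissible $u_*$. A condition is needed: if $a(1-u_*)^2>1$, then $Q_\infty<0$, and Theorem \ref{thm:slow}(b) excludes these pulses. Up to equality, the exact condition is $Q_\infty>0$.
\end{rmk}

\section{Cases (iii) and (v): fast $m$}\label{sec:fast}

We now allow every $\delta>0$. We assume that
\begin{equation}\label{eq:W}
\gamma v_+(b)<\frac19,\qquad \bar m:=\frac b{1-\gamma v_+(b)}<\frac29,\qquad Q\big[N;4\bar m,\tfrac92b\big]>0\quad\text{for }N(u)=uv_+(\bar m/u)^2 .
\end{equation}
The first inequality means that $\bar m<9b/8$. Let $\underline u\in(4\bar m,9b/2)$ be the number $s$ in \eqref{eq:s}, and put $\nu=N(\underline u)-a(1-\underline u)>0$. Choose $\theta_0$ with $\underline uh(\theta_0)>\bar m$, and set
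\[
\ell_-=\eps^{-1/2},\qquad\ell_+=\big(1+2\sqrt a/\nu\big)/\eps .
\]
By the maximum principle, every trial profile has $v\le v_+(b)$. Hence $b\le m\le\bar m$, and $v>\theta$ on the core.

Let $m_0(v)=b/(1-\gamma v)$, so that $m'=\delta(1-\gamma v)(m_0(v)-m)$. Differentiating \eqref{eq:m} gives
\begin{equation}\label{eq:mprime}
m''=-\delta(1-\gamma v)m'+\delta\gamma mv' .
\end{equation}
So $m'$ is bounded independently of $\delta$. In the next two subsections we consider balanced profiles with $\eps\to0$ and $\delta\to\delta_0\in[0,\infty]$. If $\delta_0=\infty$, then $m=m_0(v)$ in all layers and bulk limits.

\subsection{Slow dynamics}

\begin{lem}\label{lem:water}
Eventually $J_0=J_1=0$ and $u>\underline u$. Moreover, $L=\lim\eps\ell$ is positive.
\end{lem}

\begin{proof}
Lemma \ref{lem:layer} applies to both layers, with $m_-=b$ and $m_+=\bar m$. As before, $J_0=0$. If $L=0$, then $u\to1$ and $J_1\le0$. So in the limit both $c$ and $-c$ are at least $C(1,\bar m)>0$, which is impossible. Hence $L>0$ and $J_1\ge0$.

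It follows that $C(\hat u,b)\ge c$ at the front and $C(\hat u,b)\ge-c$ at the back. So $u\ge9b/2$ at one of the two ends. Bulk limits satisfy $v\ge v_+(\bar m/\hat u)$. The $C^1$ limit of $u$ as a function of $y$ therefore obeys
\[
u_{yy}\ge N(u)-a(1-u)\ge\nu\qquad\text{on }(0,L),\text{ wherever }u\ge\underline u,
\]
with $u_y^2=a(1-u)^2$ at the ends. Follow $u$ inwards from an end at which $u\ge9b/2$. If it reached $\underline u$, it would do so monotonically, by convexity. Integration would then give
\[
u_y^2\le a(1-\underline u)^2-2\int_{\underline u}^{9b/2}N<0
\]
at that point. Thus $u>\underline u$ on $[0,L]$, and hence on $\mathbb R$. Finally, $|u_y|\le\sqrt a$ gives $L\le2\sqrt a/\nu$. So $\ell<\ell_+$ and $J_1=0$.
\end{proof}

\subsection{Fast dynamics}

\begin{lem}\label{lem:loop}
Let $\delta_0>0$. Then every bulk limit is the equilibrium $(v_2(u),m_2(u))$, the two layers have the same value of $u$, and both converge to this equilibrium as $t\to\infty$. The profiles are eventually pulses.
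\end{lem}

\begin{proof}
For constant $u$, consider the function of Lotka--Volterra type
\[
\mathcal L=\Big(1-\frac{v_2}v\Big)v'-c\,(v-v_2\log v)-\frac1{\gamma\delta_0}(m-m_2\log m),
\]
with $1/\infty=0$. On the core,
\[
\mathcal L'=v_2\frac{v'^2}{v^2}+u(v+v_2-1)(v-v_2)^2+\frac{b\,(m-m_2)^2}{\gamma mm_2}.
\]
Here $v_2\ge v_+(\bar m/u)>1-\theta_0$, so $\mathcal L'\ge0$, with equality only at the equilibrium. Hence bounded half-orbits converge to the equilibrium, and bounded entire orbits coincide with it. The slow limit of $u$ therefore solves \eqref{eq:scalar} with the nonlinearity $uv_2(u)^2$, and it is even about $L/2$.

By \eqref{eq:transfer}, it remains to show that $w\ge3\beta$ in the layers. Let $u$ be their common water level and $\lambda=\sqrt{u/2}$. Write
\[
v_+(b/u)=\tfrac23+x_1,\qquad v_+(\bar m/u)=\tfrac12+x_2,\qquad s=\min\{x_1,\tfrac16-x_2\}.
\]
Lemma \ref{lem:layer} gives $C(u,\bar m)\le\pm c\le C(u,b)$, that is, $|\sigma|\le3\lambda s$. In particular $s\ge0$. We have $b/u=\frac29-X$ with $X=\frac13x_1+x_1^2$, and $\bar m/u=\frac14-x_2^2$. So $\bar m<9b/8$ yields $X\le\frac89x_2^2$ and $x_1\le\frac83x_2^2$.

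On the tail, regard $p=\dot v$ as a function of $v$, and let $p_0=\lambda v(\frac23-v)$. Then
\[
p\frac{dp}{dv}\ge-3\lambda sp+\big(b-uh(v)\big)v,\qquad p_0\frac{dp_0}{dv}=\big(\tfrac29u-uh(v)\big)v .
\]
Where $p\le p_0$, the derivative of $\frac12(p_0^2-p^2)$ is thus at most $3\lambda sp_0+uXv$. Integrating from $v=0$, we find
\begin{equation}\label{eq:energy}
w^2/u\ge\tfrac12\big(\tfrac23-v\big)^2-X-s(1-v).
\end{equation}
The right-hand side is nonincreasing on $[0,\frac12]$. At $\rho=\frac12-x_2$ it is at least
\[
\tfrac1{72}+\tfrac16x_2-\tfrac7{18}x_2^2-\big(\tfrac12+x_2\big)\min\big\{\tfrac83x_2^2,\ \tfrac16-x_2\big\}.
\]
This function of $x_2$ is concave on $[0,\frac18]$ and increasing on $[\frac18,\frac16]$. It equals $\frac1{72}$ at $0$ and $\frac1{384}$ at $\frac18$, so it is at least $\frac1{384}$. Hence \eqref{eq:energy} gives $w^2\ge u/600\ge b/150$ as long as $v\le\rho+10^{-3}$.

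On the rest of the tail, $m-uh(v)\le u(h(\rho)-h(v))\le-4b\cdot10^{-6}$. For small $\beta$, this makes $\dot w<0$ whenever $w=3\beta$. Since $w(0^-)>3\beta$ by Lemma \ref{lem:layer}, we conclude that $w>3\beta$ there as well.
\end{proof}

\subsection{Singular profile and existence}

For $\delta_0=\infty$ and $c=0$, the layer equation is $\ddot v+G_v(v,u)=0$, where
\[
G(v,u)=\int_0^vs\big(uh(s)-m_0(s)\big)\,ds .
\]
Let $u_M$ be the least $u>0$ for which $G(\cdot,u)$ has a zero in $(0,1]$, and let $v_M$ be the least such zero. This is the Maxwell point of the model with equilibrated toxin. Define
\begin{equation}\label{eq:Dc}
\cD_c=\frac k{b\gamma}\;\frac{\int_0^{v_M}\sqrt{-G(v,u_M)}\,dv}{\int_0^{v_M}v\,(1-\gamma v)^{-3}\sqrt{-G(v,u_M)}\,dv}.
\end{equation}

\begin{thm}[Pulses in all five regimes]\label{thm:all}
Assume \eqref{eq:W}.
\begin{enumerate}
\item[(a)] There is an $\eps_0>0$ such that \eqref{eq:tw} has a pulse with $c>0$ for all $0<\eps<\eps_0$ and all $\delta>0$. For these pulses, $\cD=k/(c\delta)$ tends to $\cD_c$ as $(\eps,\delta)\to(0,\infty)$.
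\item[(b)] For each $\cD_1>\cD_c$ there is an $\eps_1>0$ such that \eqref{eq:pde} has a travelling pulse with $c>0$ for all $0<\eps<\eps_1$ and all $\cD\ge\cD_1$.
\end{enumerate}
For all these pulses, $\{v>\theta\}$ is a single interval, whose length in $x$ lies between two positive constants independent of $\eps$, $\delta$ and $\cD$. Outside this interval $v$ decays monotonically and exponentially.
\end{thm}

\begin{proof}
We claim that, for small $\eps$, every balanced profile is a pulse with $c>0$, whatever its value of $\delta$. It suffices to check this along sequences with $\eps\to0$ and $\delta\to\delta_0\in[0,\infty]$. The bounds on the length $k\eps\ell$ follow from Lemma \ref{lem:water}.

If $\delta_0=0$, the claim follows from Lemmas \ref{lem:water} and \ref{lem:regular}(b).

If $0<\delta_0<\infty$, the profiles are pulses by Lemma \ref{lem:loop}. Their layers form a heteroclinic loop of \eqref{eq:v}--\eqref{eq:m} with constant $u$. Recall that $v_0(m)=(1-b/m)/\gamma\ge0$, and put
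\[
\mathcal E=\tfrac12v'^2+u\int_0^vsh(s)\,ds-\tfrac12mv^2+\tfrac12\int_b^mv_0(s)^2\,ds .
\]
Then $\mathcal E'=cv'^2-\frac12\delta_0\gamma m\,(v+v_0)(v-v_0)^2$. For $c\le0$, $\mathcal E$ would be nonincreasing and nonconstant around the loop. Hence $\lim c>0$.

If $\delta_0=\infty$, the profiles are again pulses by Lemma \ref{lem:loop}. Both layers satisfy $\sigma\int\dot v^2=G(v_2,u)$, with $\sigma=\pm c$. So $c\to0$ and $G(v_2,u)=0$, and both layers are the standing front $\dot v=\sqrt{-2G}$. Since $G<0$ on $(0,v_2)$ and $G_v<0$ on $(v_2,1]$, we have $(u,v_2)=(u_M,v_M)$. Apply Lemma \ref{lem:reflect} with
\[
\mu=m_0,\qquad\tau=1/\delta,\qquad n=-m'/(1-\gamma v).
\]
By \eqref{eq:mprime}, $m'-\gamma b(1-\gamma v)^{-2}v'\to0$ uniformly. Hence $\Delta=0$, $d=0$ and $\Delta_f=-2\gamma b(1-\gamma v_f)^{-3}\dot v_f$. Formula \eqref{eq:chat} gives $c\delta\to k/\cD_c>0$. This proves the claim, and (a) follows from Lemma \ref{lem:fix}.

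For (b), choose $\delta_+$ and $\eps_1\le\eps_0$ such that $c\delta>k/\cD_1$ for all balanced profiles with $\delta=\delta_+$ and $\eps<\eps_1$. Apply Lemma \ref{lem:fix} with $\delta_-=k/(3\cD)$. The quantity $k/\cD-c\delta$ is positive at $\delta_-$ and negative at $\delta_+$, so it vanishes for the balanced profile.
\end{proof}

\begin{rmk}
The restriction on $a$ in \eqref{eq:W} is sharp for weak toxicity. Fix $a$ and $b<2/9$, and let $\gamma\to0$. If $Q_0>0$, then \eqref{eq:W} holds for small $\gamma$. If $Q_0<0$, then $Q_\infty<0$ for small $\gamma$, and stripes already fail to exist in case (i).

Condition \eqref{eq:W} also holds for $\mathcal A=1.5$, $\mathcal B=0.2$, $\mathcal H=0.1$ and $k=1.03$, which lies in the range of the numerical continuation in \cite{CDIV}. There $\gamma v_+(b)<0.07$, $\bar m<0.2213$ and $2\int_{4\bar m}^{9b/2}N>0.024>a(1-4\bar m)^2$.
\end{rmk}

\section{The mortality threshold}\label{sec:narrow}

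Stripes require conditions on $\mathcal A$ and $\mathcal H$. These disappear if narrow pulses are admitted. Such pulses are analogues of the slow FitzHugh--Nagumo pulses \cite{KSS}, and they appear in the numerical continuation in \cite[Section 4.1]{CDIV}.

\begin{thm}\label{thm:threshold}
Let $\mathcal A,\mathcal H>0$. If $k\mathcal B\ge2/9$, then \eqref{eq:pde} has no travelling pulse with $c\neq0$, for any $\eps,\cD>0$. If $k\mathcal B<2/9$, then there are $\eps_0,\cD_0>0$ such that it has one for all $0<\eps<\eps_0$ and all $\cD>\cD_0$.
\end{thm}

\begin{proof}
Let $b\ge2/9$. After a reflection in $x$ we may assume that $c>0$. A pulse has $0<u<1$, $v<1$ and $m>b$, and $v$ increases up to a first critical point $\xi_1$. With $p=v(\xi_1)$, we obtain the contradiction
\[
0<c\int_{-\infty}^{\xi_1}v'^2=\int_0^pv\big(uh(v)-m\big)\,dv\le\int_0^pv\big(h(v)-\tfrac29\big)\,dv=-\tfrac14p^2\big(p-\tfrac23\big)^2 .
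\]

Let $b<2/9$, and let $v_h$ be the positive even homoclinic solution of $v''+v(h(v)-b)=0$. We work in spaces with the weight $e^{\sqrt b|\xi|/2}$. The linearisation at $v_h$ is Fredholm, with kernel and cokernel spanned by $v_h'$. By the implicit function theorem, for continuous $(u,m)$ uniformly close to $(1,b)$, equation \eqref{eq:v} has a unique solution $(v,c)$ near $(v_h,0)$ with $\int vv_h'=0$. It depends smoothly on $(u,m)$, and $v>0$ by the maximum principle on the tails.

Conversely, if $|v|\le Me^{-\sqrt b|\xi|/2}$ and $|c|\le1$, then \eqref{eq:u} and \eqref{eq:m} give $u=1+\cO(\eps)$, $u'=\cO(\eps)$ and $m=b+\cO(\delta)$. Fix a large $M$ and a small $\delta_+$. Compose these two maps, and update $\delta\in[k/(2\cD),\delta_+]$ as in Lemma \ref{lem:fix}. Schauder's theorem gives a pulse, which satisfies
\[
c\int v'^2=\tfrac12\int m'v^2-\int u'\Big(\frac{v^3}3-\frac{v^4}4\Big)=\tfrac12\gamma b\,\delta\int v_h^3+\cO(\delta^2+\eps).
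\]
For small $\eps$, therefore, $c\ge c_1\delta_+$ if $\delta=\delta_+$, with a constant $c_1>0$. If $\cD>k/(c_1\delta_+^2)$, then $k/\cD-c\delta$ is negative at the upper endpoint and positive at the lower one. Hence it vanishes at the fixed point.
\end{proof}

\section{Discussion}\label{sec:disc}

The pulses of \cite{CDIV} do not depend on a hierarchy of three scales. For small $\eps$ and $\delta$, their existence is decided by the single reduced problem \eqref{eq:red}, apart from the borderline cases between the two forms of $(\mathrm M_\kappa)$. Under \eqref{eq:W}, only $\eps$ has to be small, and the toxin time scale $\cD$ may be independent of $\eps$. The constant $\cD_c$, at which the speed of these pulses tends to zero, is the analogue of the front bifurcation point of bistable activator-inhibitor systems \cite{IMN,HM}.

Several questions remain open. We have treated cases (iii) and (v) only under \eqref{eq:W}. For strong toxicity the plateau may leave the region where $\mathcal L$ is monotone, and our argument does not control it there. We have not excluded travelling pulses for $\cD<\cD_c$. Theorem \ref{thm:slow}(b) concerns stripes only, so pulses with several humps, or with a segment on the middle branch, may exist where $(\mathrm M_\kappa)$ fails. Finally, the topological method gives neither uniqueness nor convergence rates, and it does not address the stability observed numerically in \cite{CDIV}.

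\end{document}
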